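\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ator}{A_{\mathrm{tor}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{Local limit theorems for finite type invariants of random knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
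We determine the asymptotic point probabilities of finite type invariants of a random knot in the Petaluma, grid and random jump models. Every finite family of additive invariants, including invariants with torsion values, obeys a joint local limit theorem. In particular the Casson invariant equals $x$ with probability $n^{-2}(f(x/n^2)+o(1))$ for a smooth density $f$, where the previous bound was $O(n^{-1/10})$. For non-additive invariants a local limit theorem can fail, and we compute the oscillations in an example of order six. The proof splits an invariant into homogeneous components and compares the scales on which they fluctuate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem in random topology is to describe the distribution of an invariant of a random knot. We consider three standard models in which a single step is about as long as the diameter of the curve. In each of them $K_n$ denotes the resulting oriented knot.
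\begin{itemize}
\item[(P)] \emph{Petaluma} \cite{EHLN16}. A petal diagram \cite{A15} consists of $2n+1$ straight strands through one multiple point, joined consecutively by petals. The heights of the strands at that point are ordered uniformly at random.
\item[(G)] \emph{Grid}. Take $x_0,y_0,\dots,x_n,y_n$ independent and uniform in $(0,1)$. Join $(x_0,y_0)$, $(x_0,y_1)$, $(x_1,y_1),\dots$ cyclically, with vertical segments passing over horizontal ones.
\item[(J)] \emph{Random jump}. Join cyclically $n+2$ independent points of $\RR^3$, drawn from a fixed density which is bounded below on some ball. This includes the uniform random polygon in a cube \cite{M00}.
\end{itemize}

A knot invariant $v$ with values in an abelian group extends to knots with double points by the rule $v(K_\times)=v(K_+)-v(K_-)$. It has \emph{order at most $m$} if it vanishes whenever there are $m+1$ double points, and it is \emph{additive} if $v(K\#K')=v(K)+v(K')$. The first example is the Casson invariant $c_2$, where $1+c_2z^2+c_4z^4+\cdots$ is the Conway polynomial.

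Even-Zohar, Hass, Linial and Nowik \cite{EHLN16} conjectured that in model (P) the variable $v(K_n)/n^m$ converges in distribution for every real invariant of order $m$. Such a statement concerns intervals of length comparable to $n^m$. The finer problem is to find the probability of a single value. For instance, is there a density $f$ such that
\[\PP[c_2(K_n)=x]\stackrel{?}{=}\frac1{n^2}f\Big(\frac{x}{n^2}\Big)+o\Big(\frac1{n^2}\Big)\]
uniformly in $x\in\ZZ$? A local law of this kind is suggested in \cite{EHLN16} for the linking number, on the evidence of simulations. For $c_2$, the best published estimate we know is the upper bound $8n^{-1/10}$ of \cite{EHLN18}.

We prove this local law, and we prove it jointly for all additive invariants. Let $v$ be an additive invariant of finite order whose values generate the abelian group $A$. Then $A$ is finitely generated (see Section~\ref{sec:order}). The maps $\lambda\in\Hom(A,\ZZ)$ for which $\lambda\circ v$ has order at most $k$ form a direct summand of $\Hom(A,\ZZ)$. Choose a basis $\lambda_1,\dots,\lambda_d$ such that each of these summands is spanned by some of the $\lambda_i$. Use it to identify $A$ with $\ZZ^d\times\Ator$, where $\Ator$ is the torsion subgroup. Let $m_i$ be the order of $v_i=\lambda_i\circ v$, and put
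\[\nu=m_1+\dots+m_d,\qquad \hat x=(x_1/n^{m_1},\dots,x_d/n^{m_d})\quad\text{for }x\in\ZZ^d.\]

\begin{theorem}\label{thm:main}
In each of the three models there is a smooth, rapidly decreasing probability density $f$ on $\RR^d$ such that for every $b>0$, as $n\to\infty$,
\[\sup_{(x,t)\in\ZZ^d\times\Ator}(1+|\hat x|)^b\,\Big|\,n^{\nu}|\Ator|\,\PP[v(K_n)=(x,t)]-f(\hat x)\Big|\longrightarrow0.\]
\end{theorem}

\begin{remark}
Taking $v=c_2$ answers the question above. Taking $A$ finite shows that every additive invariant of finite order with finitely many values, such as the Arf invariant, is equidistributed.
\end{remark}

There is a universal case. Call two knots $m$-equivalent if no invariant of order at most $m$, with values in any abelian group, separates them. The equivalence classes form an abelian group under connected sum, and the quotient map is an additive invariant of order at most $m$ \cite{G94,H00}. Theorem~\ref{thm:main} therefore describes the law of the $m$-equivalence class of $K_n$, and with it the joint law of \emph{all} invariants of order at most $m$, up to an error $o(1)$ in total variation.

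The same argument gives the local law suggested in \cite{EHLN16}. Let $L_{4n}$ be their random two-component petal link with $2n$ strands in each component.

\begin{theorem}\label{thm:link}
Uniformly in $x\in\ZZ$, we have $4n\,\PP[\lk(L_{4n})=x]=\pi\cosh^{-2}(\pi x/2n)+o(1)$.
\end{theorem}

Additivity cannot be dropped from Theorem~\ref{thm:main}. An invariant such as $c_2^2$ simply omits most integers. The next example is subtler, because its point probabilities are on the expected scale but oscillate.

\begin{theorem}\label{thm:osc}
In each model there is a continuous probability density $g$ on $\RR^2$ with the following property. Fix a positive integer $Q$ and let $Z=Qc_2^3+c_4$. For $x\in\ZZ$ write $x=Q(y+\alpha)^3$ with $y\in\ZZ$ and $\alpha\in[0,1)$, and put $s=y/n^2$. Then
\[n^6\,\PP[Z(K_n)=x]=\sum_{j\in\ZZ}g\big(s,3Qs^2(j+\alpha)\big)+o(1),\]
uniformly for $s$ in compact subsets of $\RR\setminus\{0\}$. If $Q$ is large enough, then for all large $n$ there are integers $x,x'$ of order $n^6$ with $|x-x'|=O(n^4)$ and
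\[\PP[Z(K_n)=x]-\PP[Z(K_n)=x']=\Omega(n^{-6}).\]
\end{theorem}

\subsection*{Related Work}
In model (P), the paper \cite{EHLN16} finds the limit distribution of the linking number and the growth of all moments of the invariants of orders two and three. Barthel and Kotorii \cite{BK25} prove weak convergence of the linking number in the grid model. The paper \cite{EHLN18} bounds the point probabilities of $c_2$ by $8n^{-1/10}$ and those of the linking number by $O(n^{-1/2})$. Theorems~\ref{thm:main} and~\ref{thm:link} show that the true orders are $n^{-2}$ and $n^{-1}$. See \cite{E17} for a survey of the models and \cite{CDM12} for finite type invariants.

Our plan comes from the work of Berkowitz, Sah and Sawhney \cite{BSS19} on progressions in random subsets of $\ZZ/n\ZZ$. They split their statistic into homogeneous components, find the joint limit of the components, and compare the gaps between the values of one part with the spread of the rest. When the two have the same size, the point probabilities oscillate. Theorem~\ref{thm:osc} is this mechanism for knots.

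We borrow several other ideas. Bounding a characteristic function by repeated Cauchy--Schwarz, at a scale chosen according to the frequency, follows \cite{B18,SS20}. Goussarov \cite{G98} discovered that an invariant of order $m$ has degree $2m$ under detours; see also \cite{BN01}. Lifting loops to knots in a thickened surface is a classical device \cite{T91}. Our expansion is the Magnus--Chen expansion, so the problem resembles that of a random walk on a nilpotent group, for which see \cite{BFH09,DH21}. The local limit theorems for such walks do not apply directly here, because the number of generators grows with $n$ and the invariant depends on their positions in space.

\subsection*{Outline of Paper}
Section~\ref{sec:expansion} constructs the expansion and states the two main estimates. Sections~\ref{sec:moments} and~\ref{sec:gaussian} treat the components on the macroscopic scale. Section~\ref{sec:char} bounds the characteristic function at all remaining frequencies, and is the heart of the paper. Theorems~\ref{thm:main} and~\ref{thm:link} are proved in Section~\ref{sec:llt}, and Theorem~\ref{thm:osc} in Section~\ref{sec:osc}. Section~\ref{sec:conclusion} lists open questions, and the appendix proves a topological lemma.

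\section{Expansion into Homogeneous Components and Outline of the Argument}\label{sec:expansion}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\ZZ$. Implied constants may depend on the model, on the invariants, and on exponents named $b$ or $p$.

A chord diagram with $m$ chords is a perfect matching $D$ of $[2m]$, and we write its chords as $(p,q)$ with $p<q$. If $v$ has order at most $m$, its value on a knot with $m$ double points depends only on the chord diagram of those points. This value $W(D)$ is the \emph{weight system} of $v$. It vanishes if $D$ has a chord $(p,p+1)$. If $v$ is additive, it also vanishes when $D$ consists of two nonempty diagrams placed side by side. Indeed, such a $D$ is realized by a connected sum of two singular knots.

\subsection*{Knots from closed walks}
Let $\Gamma\subset\RR^3$ be a finite graph with straight edges and a base vertex $o$. Attach a short auxiliary edge $oo'$ in the direction $-e_1$. Assign a vector $u(x)$ to every vertex, with $u(o')=u(o)$, and extend $u$ linearly along edges. Suppose that $(x,t)\mapsto x+\delta t\,u(x)$ embeds $\Gamma\times[0,1]$ in $\RR^3$ for all small $\delta>0$.

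Let $\gamma$ be a closed walk of length $r$ at $o$ which does not use $oo'$. Choose levels $0<t_1<\dots<t_r<1$. Start at $(o,0)$, traverse the $j$th edge at level $t_j$, climb between levels above the vertices, and finish at $(o,1)$. Return through $(o',1)$ and $(o',0)$. The image is a polygonal knot $K(\gamma)$ with at most $2r+4$ sides.

Its type does not depend on the levels, on $\delta$, on the length of $oo'$, or on edges which $\gamma$ does not use. A backtrack lifts to three sides of an embedded rectangle which misses the rest of the knot, so it can be removed. Hence $K(\gamma)$ depends only on the class of $\gamma$ in $\pi=\pi_1(\Gamma,o)$.

For cycles $c,c'$ in $\Gamma$, let $V(c,c')$ be the linking number of $c\times\{t\}$ with $c'\times\{t'\}$, where $t<t'$. This is a bilinear form on $H_1(\Gamma)$.

In each model $K_n=K(\gamma)$ for a closed walk $\gamma$ through independent vertices $o=X_0,X_1,X_2,\dots$. Moreover $\gamma=a_1\cdots a_n$ in $\pi$ for short loops $a_i$, which we call \emph{letters}. We always let $\Gamma$ consist of the edges of the walks under discussion.

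\smallskip
(J) Let $X_0,\dots,X_{n+1}$ be the random points, let $u=e_3$, and let $a_i=(o,X_i,X_{i+1},o)$. Almost surely edges meet only at common endpoints, and no two edges at a vertex lie in one vertical plane. This gives the required embedding. The lift of a simple cycle goes once around an embedded annulus, so it is isotopic to that cycle.

\smallskip
(G) For $0\le i\le n$ let $X_{2i}=(0,y_i,0)$ and $X_{2i+1}=(x_i,0,1)$. Let $u=e_3$ and $a_i=(o,X_{2i-1},X_{2i},X_{2i+1},o)$. The embedding property holds as in (J). The polygon $X_0\cdots X_{2n+1}$ is the grid knot. To see this, parametrize the join of the two skew segments by $(x,y,\text{height})$. An edge becomes a vertical line over a corner of the grid diagram. The vertical and horizontal segments of the diagram correspond to the vertices at heights $1$ and $0$ respectively.

\smallskip
(P) Let $o=(-1,0,0)$ and $o^*=(1,0,0)$. Put $X_{4i}=o$ and $X_{4i+2}=o^*$, and for odd $j$ put $X_j=(0,0,z_j)$ with independent uniform $z_j\in(0,1)$. Let $a_i=(X_{4i-4},\dots,X_{4i})$. Take $u(o)=e_2$, $u(o^*)=-e_2$, and $u=e_3$ on the vertical axis. Off the axis, the horizontal projection of a point determines its level, and it follows that we have an embedding.

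Seen from above, $K(\gamma)$ has $2n$ strands which cross the axis in slowly rotating directions, in the height order of the $z_j$. They are joined by petals and by one outer arc. Pulling the outer arc over the center gives a petal diagram whose last strand is on top. Every petal diagram can be rotated into this form, so this is model (P).

\smallskip
We regard a letter as a tuple of points, and we obtain $a^{-1}$ by reversing the tuple. Conditionally on $o$, all three models have the following properties.
\begin{enumerate}
\item[(L1)] The sequence $(a_i)$ is stationary, and $a_i$ is independent of $(a_j)_{|j-i|\ge2}$.
\item[(L2)] The sequences $(a_1,\dots,a_n)$ and $(a_n^{-1},\dots,a_1^{-1})$ have the same law.
\end{enumerate}
A function of several letters is \emph{odd} if it changes sign whenever one argument is inverted. For example, $V$ is bounded and odd.

\subsection*{The homogeneous components}
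The topological input is Goussarov's theorem on detours, together with a formula for the top term. We prove it in Appendix~\ref{app:detour}.

\begin{lemma}\label{lem:detour}
Let $v$ be an invariant of order at most $m$ with values in an abelian group, and let $W$ be its weight system. Consider a closed walk in which each of $r$ successive, nonoverlapping subwalks has two versions $\beta_i^0,\beta_i^1$ with the same endpoints. Let $\gamma(s)$, for $s\in\{0,1\}^r$, be the resulting walks, and let $c_i$ be the cycle $\beta_i^1-\beta_i^0$. Then
\[\sum_s(-1)^{r-|s|}v(K(\gamma(s)))=\begin{cases}0&\text{if }r>2m,\\[2pt] \sum_DW(D)\prod_{(p,q)\in D}V(c_p,c_q)&\text{if }r=2m.\end{cases}\]
\end{lemma}

For $\bi=(i_1,\dots,i_k)$, put $\kappa(\bi)=0$ unless $i_1\le\dots\le i_k$. In that case put $\kappa(\bi)=1/\prod_j n_j!$, where the $n_j$ are the multiplicities of the entries.

\begin{proposition}\label{prop:expansion}
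Let $v$ be a real invariant of order at most $m$. There are odd functions $\phi_k$ of $k$ letters, bounded uniformly in $n$ and $o$, such that
\[v(K_n)=\sum_{k=0}^{2m}v^{(k)},\qquad v^{(k)}=\sum_{\bi\in[n]^k}\kappa(\bi)\,\phi_k(a_{i_1},\dots,a_{i_k}).\]
Moreover $\phi_{2m}(b_1,\dots,b_{2m})=\sum_DW(D)\prod_{(p,q)\in D}V(b_p,b_q)$.
\end{proposition}

\begin{proof}
Extend $v\circ K$ linearly to the group algebra $\RR[\pi]$, and let $I$ be the augmentation ideal. The ideal $I^r$ is spanned by the products $(g_1-1)\cdots(g_r-1)$. Apply Lemma~\ref{lem:detour} with $\beta_i^0$ trivial and $\beta_i^1=g_i$. It shows that $v\circ K$ vanishes on $I^{2m+1}$.

In $\RR[\pi]/I^{2m+1}$ put $\log a=\sum_{j=1}^{2m}(-1)^{j-1}(a-1)^j/j$. Then $a=\exp(\log a)$ and $\log a^{-1}=-\log a$. Define
\[\phi_k(b_1,\dots,b_k)=(v\circ K)(\log b_1\cdots\log b_k).\]
Multiplying out $a_1\cdots a_n=\prod_i\exp(\log a_i)$ gives the expansion.

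The function $\phi_k$ is odd. It is a fixed linear combination of values of $v$ on lifts of words of bounded length in $b_1,\dots,b_k$, so it depends only on these letters. The lifts are polygons with boundedly many sides and so have finitely many knot types. Hence $\phi_k$ is bounded. Finally $\log b\equiv b-1\pmod{I^2}$, so the second case of Lemma~\ref{lem:detour} gives $\phi_{2m}$.
\end{proof}

\subsection*{Overview of the Main Arguments}
The component $v^{(k)}$ turns out to have size $O(n^{k/2})$. The top component therefore determines the macroscopic behavior, which is the first of our two estimates.

\begin{theorem}\label{thm:weak}
Let $v_1,\dots,v_d$ be real invariants of orders at most $m_1,\dots,m_d$. Then the vector $(v_i(K_n)/n^{m_i})_{i\le d}$ converges in distribution, and each of its moments is bounded uniformly in $n$.
\end{theorem}

This contains the conjecture of \cite{EHLN16}, but it gives no asymptotics for point probabilities. For those we must control all other frequencies. In the setting of Theorem~\ref{thm:main}, write a character $\chi\in\Hom(A,\RR/\ZZ)$ as $(\theta,\psi)$, with $\theta\in[-\frac12,\frac12]^d$ and $\psi\in\Hom(\Ator,\RR/\ZZ)$. Put
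\[R(\chi)=\max_i|\theta_i|n^{m_i}\ \text{ if }\psi=0,\qquad R(\chi)=n\ \text{ if }\psi\ne0.\]

\begin{proposition}\label{prop:char}
For every $b>0$ and every $\chi$, we have $|\EE\,e(\chi(v(K_n)))|\lesssim(1+R(\chi))^{-b}$.
\end{proposition}

Here is the idea of the proof. If we resample $N$ vertices in each of $2k$ suitable places, the top component of an invariant of order $k$ varies on the scale $N^k$. As $N$ ranges from $1$ to $n$, these scales leave no gap. Additivity makes such variations in different parts of the knot contribute independent factors to the characteristic function. Components of higher order, which couple those parts, are removed by a Taylor expansion.

\section{Bounding Moments}\label{sec:moments}

In this section and the next we condition on $o$. All bounds are uniform in $o$.

Given a tuple of indices in $[n]$, join two positions if their entries differ by at most one. Call the connected components \emph{clusters}. Suppose that a cluster consists of one position. By (L1) and (L2), the letter in that position is independent of the others and has the same law as its inverse. Thus
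\begin{equation}\label{eq:cluster}
\text{a bounded odd function of these letters has mean zero if some cluster is a singleton.}
\end{equation}

\begin{lemma}\label{lem:moments}
Let $k\ge1$ and $1\le n'\le n$. Let $v^{(k)}_{n'}$ be the sum of the terms of $v^{(k)}$ with $i_1\le n'$. For every even $p$,
\[\|v^{(k)}_{n'}\|_p\lesssim(n'/n)^{1/2}\,n^{k/2}.\]
In particular $\|v^{(k)}\|_p\lesssim n^{k/2}$.
\end{lemma}

\begin{proof}
Expand the $p$th power as a sum over $kp$ indices, and mark the first position of each of the $p$ factors. Every term is bounded. By \eqref{eq:cluster} we need only count tuples in which every cluster has size $j\ge2$.

A cluster with no marked position can be placed in $O(n)\le O(n^{j/2})$ ways. A cluster with $h\ge1$ marked positions can be placed in $O(n')$ ways, and $n'\le(n')^{j/2}\le(n'/n)^{h/2}n^{j/2}$. Multiplying over the clusters gives $O((n'/n)^{p/2}n^{kp/2})$.
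\end{proof}

\section{Reduction to Gaussian Iterated Integrals}\label{sec:gaussian}

We first replace $V$ by a kernel of finite rank. Choose increasing finite $\sigma$-algebras on the space of letters which are invariant under inversion and generate the Borel sets. Let $V_r(a,a')$ be the conditional expectation of $V(a,a')$ with respect to the square of the $r$th of these, where $a,a'$ are independent letters. Set $V_r=0$ on null cells.

The kernels $V_r$ are odd and uniformly bounded, and
\[\epsilon_r:=\EE|V(a,a')-V_r(a,a')|\longrightarrow0.\]
Each $V_r$ is a finite linear combination of products $h(a)h'(a')$ of bounded odd functions. For a kernel $U$ and a diagram $D$ with $m$ chords, put
\[Y_n(D,U)=n^{-m}\sum_{\bi\in[n]^{2m}}\kappa(\bi)\prod_{(p,q)\in D}U(a_{i_p},a_{i_q}).\]

\begin{lemma}\label{lem:rank}
If $D$ has no chord $(p,p+1)$, then $\EE|Y_n(D,V)-Y_n(D,V_r)|^2\lesssim\epsilon_r+1/n$.
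\end{lemma}

\begin{proof}
Expand the square as a sum over $4m$ indices. By \eqref{eq:cluster} we may discard tuples with a singleton cluster. Of the others, $O(n^{2m-1})$ have a cluster of size at least three. In the remaining $O(n^{2m})$ tuples every cluster is a pair.

Consider such a tuple and a chord $(p,q)$ in the first factor. We have $p<p+1<q$ and $i_p\le i_{p+1}\le i_q$. If $i_q-i_p\le1$, then these three positions would lie in one cluster. So $i_q-i_p\ge2$, and $a_{i_p},a_{i_q}$ are independent. The term is bounded by a constant times $\sum_{(p,q)\in D}|V-V_r|(a_{i_p},a_{i_q})$, which has mean $m\epsilon_r$.
\end{proof}

Next fix bounded odd functions $h_1,\dots,h_r$, and put $y_i^j=h_j(a_i)$. These variables have mean zero. By (L2), $\EE[y_1^jy_2^{j'}]$ is symmetric in $j,j'$. Let $B$ be a Brownian motion in $\RR^r$ with covariance matrix
\[\sigma_{jj'}=\EE[y_1^jy_1^{j'}]+2\EE[y_1^jy_2^{j'}].\]
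For $\bj\in[r]^k$ and a path $\eta$ on $[0,1]$, write $S^{\bj}(\eta)=\int_{t_1<\dots<t_k}d\eta^{j_1}_{t_1}\cdots d\eta^{j_k}_{t_k}$. For $\eta=B$ this is a Stratonovich integral.

We use one standard fact \cite[Chapter 13]{FV10}. If $B^M$ is the piecewise linear interpolation of $B$ at the multiples of $1/M$, then $S^{\bj}(B^M)\to S^{\bj}(B)$ in $L^2$.

\begin{lemma}\label{lem:signature}
The sums $S_n^{\bj}=n^{-k/2}\sum_{\bi}\kappa(\bi)\,y_{i_1}^{j_1}\cdots y_{i_k}^{j_k}$ converge in distribution to $S^{\bj}(B)$, jointly over any finite set of words $\bj$.
\end{lemma}

\begin{proof}
Cut $[n]$ into $M$ nearly equal intervals, called blocks. Define $S^{\bj}_{n,M}$ by replacing $\kappa(\bi)$ with $\kappa$ of the tuple of block numbers of $\bi$. This is a fixed polynomial in the normalized block sums. By the central limit theorem for $1$-dependent sequences, these polynomials converge jointly to $S^{\bj}(B^M)$.

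We claim that, up to $o(1)$ as $n\to\infty$, the quantity $\EE(S_n^{\bj}-S_{n,M}^{\bj})^2$ depends on the law of $(y_i)$ only through $\sigma$. Expand it into four sums, each over $2k$ indices. As above, we may restrict to tuples whose clusters are $k$ pairs. Call the smaller entry of a pair its location. At a cost of $O_M(1/n)$, we may assume that the locations are at mutual distance at least three and that none is the last element of a block. The expectation then factors over the pairs.

Fix the pairing and the locations, and sum over the three possible offsets within each pair. Let the pair carry the superscripts $j,j'$, in order of position. If both positions lie in the same factor $S_n^{\bj}$, then $\kappa$ gives the offsets $0,1,-1$ the weights $\frac12,1,0$. The pair then contributes
\[\tfrac12\EE[y_1^jy_1^{j'}]+\EE[y_1^jy_2^{j'}]=\tfrac12\sigma_{jj'}.\]
For any other pair the weight does not depend on the offset, and the contribution is $\sigma_{jj'}$. This proves the claim.

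The same computation applies to the independent Gaussian vectors $y_i=\sqrt n\,(B_{i/n}-B_{(i-1)/n})$. For them $S_n^{\bj}=S^{\bj}(B^n)$, and $S^{\bj}_{n,M}\to S^{\bj}(B^M)$ in $L^2$. So in both cases
\[\lim_{n\to\infty}\EE(S_n^{\bj}-S_{n,M}^{\bj})^2=\EE\big(S^{\bj}(B)-S^{\bj}(B^M)\big)^2.\]
The right side tends to zero as $M\to\infty$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Lemma~\ref{lem:moments} gives the moment bounds. Together with Proposition~\ref{prop:expansion}, it also shows that an invariant $v$ of order at most $m$ satisfies
\[n^{-m}v(K_n)=\sum_DW(D)\,Y_n(D,V)+O_{L^2}(n^{-1/2}).\]
Only diagrams without a chord $(p,p+1)$ occur. By Lemma~\ref{lem:rank} we may replace $V$ by $V_r$, with an $L^2$ error whose upper limit in $n$ tends to zero as $r\to\infty$.

For fixed $r$, the variables $Y_n(D,V_r)$ are fixed linear combinations of the sums in Lemma~\ref{lem:signature}, so they converge jointly. Hence the conditional laws of our vector form a Cauchy sequence in the Prokhorov metric, and they converge for almost every $o$. Averaging over $o$ completes the proof.
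\end{proof}

\section{Bounding the Characteristic Function}\label{sec:char}

We now prove Proposition~\ref{prop:char}. Let $v$ have order at most $m$, where $m\ge1$. A bar denotes the projection $A\to\ZZ^d$. We may assume that $R(\chi)$ is larger than a suitable constant. Since $R(\chi)\le n^m$, this makes $n$ large as well.

\subsection{Choosing an order}\label{sec:order}
For each diagram $D$ with $1\le|D|\le m$ chords, fix a singular knot realizing it, and let $g_D\in A$ be the value of $v$ on this knot. Let $A_k$ be the subgroup generated by the values of $v$ on knots with at least $k$ double points.

Two singular knots with the same diagram differ by crossing changes. Hence $A_k$ is generated by the $g_D$ with $|D|\ge k$. Also $A_1=A$, because $v$ vanishes on the unknot and every knot can be unknotted by crossing changes.

By our choice of basis, the weight systems of the $v_i$ with $m_i=k$ are linearly independent. Downward induction on $k$ now gives
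\begin{equation}\label{eq:span}
\operatorname{span}_\RR\{\bar g_D:|D|\ge k\}=\operatorname{span}_\RR\{e_i:m_i\ge k\}.
\end{equation}

\begin{lemma}\label{lem:order}
There are $k\in[m]$, a number $T\ge R(\chi)^c$, and a vector $\theta'\in\RR^d$ with the following properties. Here $c>0$ depends only on $v$.
\begin{enumerate}
\item[(i)] The $\RR/\ZZ$-valued additive invariant $F=\chi(v)-\theta'\cdot\bar v$ has order at most $k$.
\item[(ii)] Its weight system satisfies $\|W(D)\|\ge T/(2n^k)$ for some $D$ with $k$ chords.
\item[(iii)] $|\theta'_i|\lesssim T^{1/(8m)}n^{-m_i}$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_j=n^j\max_{|D|=j}\|\chi(g_D)\|$ and $\rho=\max_j\rho_j$. We first show that $\rho\gtrsim R(\chi)^{1/m}$.

The $g_D$ generate $A$, and the dual group is compact. So there is $c_0>0$ such that, if $\|\chi(g_D)\|<c_0$ for all $D$, then $\psi=0$ and $|\theta\cdot\bar g_D|\le\frac12$ for all $D$. If $\rho\ge c_0n$, our claim follows from $R(\chi)\le n^m$. Otherwise $\psi=0$ and $|\theta\cdot\bar g_D|\le\rho n^{-|D|}$. Then \eqref{eq:span} gives $|\theta_i|\lesssim\rho n^{-m_i}$, and so $R(\chi)\lesssim\rho$.

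Choose $k$ to maximize $\rho_k^{(8m)^k}$, and put $T=\rho_k$. Then $T\ge\rho^{(8m)^{-m}}\ge R(\chi)^c$ and $T\le n^k$. Moreover $\rho_j\le T^{1/(8m)}$ for all $j>k$.

For $|D|>k$, let $r_D\in[-\frac12,\frac12]$ represent $\chi(g_D)$. Then
\[|r_D|\le T^{1/(8m)}n^{-|D|}\le1/n.\]
The integer relations among these $g_D$ are generated by a fixed finite set. Each generator $\sum_Dn_Dg_D=0$ gives an integer $\sum_Dn_Dr_D$ of size $O(1/n)$, which must vanish. So $g_D\mapsto r_D$ extends to a homomorphism $A_{k+1}\to\RR$.

By \eqref{eq:span} this homomorphism has the form $g\mapsto\theta'\cdot\bar g$, where $\theta'$ is supported on the $i$ with $m_i>k$. Another use of \eqref{eq:span} gives (iii). The character $g\mapsto\chi(g)-\theta'\cdot\bar g$ vanishes on $A_{k+1}$, which is (i). For $|D|=k$ we have $|\theta'\cdot\bar g_D|\lesssim T^{1/(8m)}n^{-k-1}\le T/n^{k+1}$, and (ii) follows.
\end{proof}

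\subsection{Two elementary estimates}
Call $i$ a \emph{site} if $i\equiv1\pmod4$, $i\ge5$, and $X_{i+1}$ is defined. There are at least $n/4-2$ sites. At each site we sample two independent candidates $X_i^0,X_i^1$ and an independent uniform bit $s_i$, and we set $X_i=X_i^{s_i}$. This does not change the law of $K_n$. The quadrilaterals
\[c_i=(X_{i-1},X_i^1,X_{i+1},X_i^0)\]
are independent and identically distributed.

\begin{lemma}\label{lem:types}
For every $J\ge1$ there are $2J$ sets of quadrilaterals, called types and grouped into $J$ pairs, with the following properties. Each type contains $c_i$ with probability $\gtrsim J^{-12}$. If $c,c'$ have different types, then $V(c,c')$ depends only on the ordered pair of types. It equals $\pm1$ if the types are paired, and $0$ otherwise.
\end{lemma}

\begin{proof}
In (J), choose $J$ disjoint balls of radius $\gtrsim1/J$ on which the density is bounded below. In each, place a scaled copy of a fixed Hopf link made of two quadrilaterals. A type consists of the quadrilaterals whose four vertices lie within $c/J$ of those of one component, where $c$ is a small constant.

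In (G) and (P), cut $(0,1)$ into equal intervals $I_1,\dots,I_{4J}$. The $j$th pair of types uses $I_{4j-3}\times I_{4j-1}$ and $I_{4j-2}\times I_{4j}$ respectively.

In (G) we require both the two $x$-coordinates and the two $y$-coordinates to lie in the given product. In the grid diagram, paired types give rectangles which overlap in a corner and form a Hopf link. Unpaired types give disjoint rectangles.

In (P) we require the two heights to lie in the given product. At a fixed level the quadrilateral lies in a vertical plane through the axis. It bounds a disc which meets the axis between its two heights. A quadrilateral at another level crosses this plane only at its own two heights, in opposite directions. So $V=\pm1$ for interlaced pairs of heights and $V=0$ for separated pairs, with a sign determined by the types.
\end{proof}

\begin{lemma}\label{lem:product}
Let $0<\omega\le\frac12$ and $N=\lfloor(2\omega)^{-1/k}\rfloor$. Let $S_1,\dots,S_{2k}$ be independent, each a sum of $N$ independent differences of two uniform bits. Then
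\[0\le\EE\,e(\pm\omega S_1\cdots S_{2k})\le1-c_k,\]
where $c_k\in(0,1)$ depends only on $k$.
\end{lemma}

\begin{proof}
The expectation equals $\EE\cos^{2N}(\pi\xi)$, where $\xi=\omega S_2\cdots S_{2k}$. The event $\sqrt N/2\le|S_j|\le\sqrt N$ has positive probability for each $N\ge1$. By the central limit theorem this probability is bounded below uniformly in $N$.

Since $2^{-k-1}\le\omega N^k\le\frac12$, it follows that $2^{-3k}N^{-1/2}\le|\xi|\le\frac12$ with probability bounded below in terms of $k$. On this event $\cos^{2N}(\pi\xi)\le\exp(-\pi^2N\xi^2)\le\exp(-2^{-6k})$.
\end{proof}

\subsection{Decoupling}\label{sec:decoupling}
Take $k,T,\theta',F,D$ from Lemma~\ref{lem:order}, and put $G=\theta'\cdot\bar v$. Thus $\chi(v)=F+G$ modulo one. Set
\[\omega=\|W(D)\|,\qquad N=\lfloor(2\omega)^{-1/k}\rfloor\le nT^{-1/k},\qquad L=\lceil(\log T)^2\rceil.\]

Divide an initial run of sites into consecutive \emph{windows} of $\lceil CL^{13}N\rceil$ sites each, where $C$ is a large constant. Index the windows by $(l,p)\in[L]\times[2k]$ in lexicographic order. Since $T$ is large, there are enough sites. In fact there is an integer $n'$ with
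\begin{equation}\label{eq:nprime}
1\le n'\le nT^{-1/(2k)}
\end{equation}
such that no letter after $a_{n'}$ contains a site of a window.

Apply Lemma~\ref{lem:types} with $J=kL$. For every $l$ and every chord $(p,q)$ of $D$, assign a separate pair of types to the windows $(l,p)$ and $(l,q)$. Let $\mathcal E$ be the event that each window has at least $N$ sites of its assigned type. The expected number of such sites in a window is at least $8NL$. Chernoff's bound therefore gives
\[\PP[\mathcal E^c]\le2kLe^{-L}.\]

On $\mathcal E$, call the first $N$ such sites in each window \emph{active}. Off $\mathcal E$, no site is active. This choice does not involve the bits. Condition on everything except the vector $s$ of active bits, and suppose that $\mathcal E$ holds.

By M\"obius inversion, $F$ and $G$ are multilinear polynomials in $s$, whose coefficients are the alternating sums in Lemma~\ref{lem:detour}. So $F$ has degree at most $2k$, with coefficients in $\RR/\ZZ$. The polynomial $G$ is real and has degree at most $2m$.

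Let \emph{class $p$} consist of the active sites in the windows $(1,p),\dots,(L,p)$. Take an independent copy $s'$ of $s$. For $\epsilon\in\{0,1\}^{2k}$, let $s^\epsilon$ agree with $s'$ on the classes with $\epsilon_p=1$, and with $s$ on the other classes. Write $\Delta F=\sum_\epsilon(-1)^{|\epsilon|}F(s^\epsilon)$, and define $\Delta G$ in the same way. One application of Cauchy--Schwarz for each class gives
\begin{equation}\label{eq:box}
|\EE_s\,e(F+G)|^{4^k}\le\EE_{s,s'}\,e(\Delta F+\Delta G).
\end{equation}

\begin{lemma}\label{lem:factor}
Let $S_{l,p}$ be the sum of $s_i'-s_i$ over the active sites of window $(l,p)$. There are signs, independent of $s$ and $s'$, such that
\[\Delta F=\sum_{l=1}^L\pm\,\omega\,S_{l,1}\cdots S_{l,2k}\pmod1.\]
\end{lemma}

\begin{proof}
The operator $\Delta$ kills every monomial which misses a class. As $\deg F\le2k$, a surviving monomial has exactly one site in each class $p$, say in window $(l_p,p)$. The operator replaces each of its variables $s_i$ by $s_i'-s_i$.

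By Lemma~\ref{lem:detour}, the coefficient of this monomial is a sum over the perfect matchings of its $2k$ sites. By Lemma~\ref{lem:types}, a matching contributes only if it joins paired types. This forces it to join the classes as $D$ does, and it forces $l_p=l_q$ for each $(p,q)\in D$.

Suppose that the $l_p$ are not all equal. Then the sites, read in their order along the knot, give two or more nonempty diagrams side by side. The coefficient is zero because $F$ is additive. If all $l_p$ equal $l$, the diagram is $D$. The coefficient is then $\pm W(D)$, with a sign that depends only on $l$.
\end{proof}

\subsection{Removing the higher orders}
We first bound $\Delta G$ in the full probability space. Expand each $v_i$ by Proposition~\ref{prop:expansion}. Let $G^*$ be the part of $G$ made of the terms which involve only letters after $a_{n'}$.

The value of $G^*$ is the same for all $s^\epsilon$, so $\Delta G=\Delta(G-G^*)$. Each $s^\epsilon$ gives a walk with the law of the original model. By Lemma~\ref{lem:moments}, Lemma~\ref{lem:order}(iii) and \eqref{eq:nprime}, for every even $p$ we have
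\begin{equation}\label{eq:small}
\|\Delta G\|_p\lesssim\sum_i|\theta_i'|\,(n'/n)^{1/2}n^{m_i}\lesssim T^{1/(8m)-1/(4k)}\le T^{-1/(8m)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Fix a positive integer $b$, and let $P=\sum_{j<b}(2\pi i\Delta G)^j/j!$. By \eqref{eq:small},
\[\EE|e(\Delta G)-P|\lesssim T^{-b/(8m)},\qquad \EE|P|^2\lesssim1.\]

Condition as in Section~\ref{sec:decoupling}. Split the bits of $(s,s')$ into $L$ independent groups according to $l$. The polynomial $P$ has degree at most $2mb$. Its Walsh expansion can therefore be collected into an orthogonal sum
\[P=\sum_{U\subset[L],\ |U|\le2mb}P_U,\]
where $P_U$ depends only on the groups in $U$.

By Lemma~\ref{lem:factor}, $e(\Delta F)$ is a product of one factor for each group. We integrate out the groups outside $U$ by Lemma~\ref{lem:product}, and obtain
\[|\EE_{s,s'}[P_U\,e(\Delta F)]|\le(1-c_k)^{L-2mb}\,(\EE_{s,s'}|P|^2)^{1/2}.\]
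Now sum over $U$, insert the result in \eqref{eq:box}, and remove the conditioning by Jensen's inequality. This gives
\[|\EE\,e(\chi(v(K_n)))|^{4^k}\lesssim Le^{-L}+(L+1)^{2mb}(1-c_k)^{L-2mb}+T^{-b/(8m)}.\]
Since $L\ge(\log T)^2$, the right side is $O(T^{-b/(8m)})$. As $b$ is arbitrary and $T\ge R(\chi)^c$, the proposition follows.
\end{proof}

\section{Proof of the Local Limit Theorem}\label{sec:llt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_n=(v_i(K_n)/n^{m_i})_{i\le d}$, and put
\[\Phi_n(\tau)=\EE\,e(\tau\cdot Y_n),\qquad \Omega_n=\prod_i[-n^{m_i}/2,\,n^{m_i}/2].\]
By Theorem~\ref{thm:weak}, $\Phi_n$ converges pointwise to a characteristic function $\Phi$. By Proposition~\ref{prop:char}, $|\Phi_n(\tau)|\lesssim(1+|\tau|)^{-b}$ on $\Omega_n$ for every $b$. The same bound then holds for $\Phi$ on $\RR^d$, so the limit law has a smooth, uniformly continuous density $f$.

Apply Fourier inversion on $A$. By Proposition~\ref{prop:char}, the characters with $\psi\ne0$ contribute $O(n^{-b})$ for every $b$. Therefore
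\begin{equation}\label{eq:inversion}
n^\nu|\Ator|\,\PP[v(K_n)=(x,t)]=\int_{\Omega_n}\Phi_n(\tau)\,e(-\tau\cdot\hat x)\,d\tau+o(1).
\end{equation}
By dominated convergence the right side is $f(\hat x)+o(1)$, uniformly in $x$ and $t$.

To insert the weight, it suffices to show that for every $b$
\begin{equation}\label{eq:tail}
n^\nu\,\PP[\bar v(K_n)=x]\lesssim(1+|\hat x|)^{-b}.
\end{equation}
Indeed, the same bound then passes to $f$, and we can treat bounded and large $\hat x$ separately.

The left side of \eqref{eq:tail} equals the integral in \eqref{eq:inversion}, so it is bounded. Put $r=|\hat x|$. If $r>n$, then \eqref{eq:tail} follows from Markov's inequality and the moment bounds in Theorem~\ref{thm:weak}.

Suppose that $1\le r\le n$. Fix a smooth function $\beta$ which is supported in $[-\frac12,\frac12]^d$ and equals one near the origin. Inserting the factor $\beta(\tau/r)$ changes the integral by $O(r^{-b})$. The new integral equals $r^d\,\EE\,\widehat\beta(r(\hat x-Y_n))$. Its absolute value is at most a constant times
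\[r^d\Big(\PP[|Y_n|>r/2]+\sup_{|z|\ge r^2/2}|\widehat\beta(z)|\Big)\lesssim r^{-b}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Give the strands independent uniform heights $z_i$ in the first component and $z_j'$ in the second. By \cite{EHLN16},
\[\lk(L_{4n})=\pm\sum_{i,j\le2n}(-1)^{i+j}\mathbf 1[z_i>z_j'],\]
and $\lk(L_{4n})/4n$ converges in distribution to the density $\pi\cosh^{-2}(2\pi x)$.

For $|\theta|\le\frac12$, repeat Section~\ref{sec:decoupling} with $k=1$, $F=\theta\lk$, $G=0$, $\omega=|\theta|$ and $T=|\theta|n$. Use the strands of even index as sites, and the types of model (P). Place the windows $(l,1)$ in the first component and the windows $(l,2)$ in the second.

The displayed formula is quadratic in the bits. The coefficient of two bits from different components is $\pm1$ if their candidate heights interlace, and $0$ if they are separated. So the conclusion of Lemma~\ref{lem:factor} holds. Lemma~\ref{lem:product} and \eqref{eq:box} then give $|\EE\,e(\theta\lk)|\lesssim(1+|\theta|n)^{-b}$. Fourier inversion and dominated convergence finish the proof as before.
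\end{proof}

\section{Proof of the Failure of a Local Limit Theorem}\label{sec:osc}

Near a point of order $n^6$, consecutive values of $Qc_2^3$ are about $n^4$ apart, and $c_4$ fluctuates on the scale $n^4$. As in \cite{BSS19}, the second summand is therefore only just wide enough to reach across the gaps of the first. Theorem~\ref{thm:main} lets us compute the effect exactly.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
The Conway polynomial is multiplicative, so $w=c_4-\binom{c_2}2$ is additive. It has order at most four. On the torus knot $T(2,2j+1)$ we have $c_2=\binom{j+1}2$ and $c_4=\binom{j+2}4$. The fourth difference of $w$ in $j$ is therefore $-2$. This difference is the value of $w$ on a knot with four double points, so $w$ has order exactly four.

The pair $(c_2,w)$ equals $(1,0)$ on the trefoil and $(-1,-1)$ on the figure-eight knot, so its values generate $\ZZ^2$. Thus Theorem~\ref{thm:main} applies with $(m_1,m_2)=(2,4)$. Let $f$ be the resulting density, and put $g(s,t)=f(s,t-s^2/2)$.

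We have
\[\PP[Z=x]=\sum_{j\in\ZZ}\PP[c_2=y-j,\ c_4=z_j],\qquad z_j=Q\big((y+\alpha)^3-(y-j)^3\big).\]
For fixed $j$ we have $z_j/n^4=3Qs^2(j+\alpha)+o(1)$. Hence $n^6$ times the $j$th term equals $g(s,3Qs^2(j+\alpha))+o(1)$.

To sum over $j$, note that $|z_j|\ge\frac34Q|j+\alpha|(y+\alpha)^2\gtrsim|j+\alpha|n^4$. Also $|c_4|/n^4\lesssim(1+|c_2|/n^2+|w|/n^4)^2$. By \eqref{eq:tail} with $b=4$, it follows that $n^6$ times the $j$th term is $O((1+|j|)^{-2})$. The terms of the limiting series obey the same bound. This proves the formula, with the stated uniformity.

Choose $s\ne0$ and $t_0$ with $g(s,t_0)>0$, and let $H(\alpha)=\sum_jg(s,3Qs^2(j+\alpha))$. This function is continuous and $1$-periodic, and
\[\max H\ge g(s,t_0),\qquad\int_0^1H(\alpha)\,d\alpha=\frac1{3Qs^2}\int_\RR g(s,t)\,dt.\]
So $H$ is not constant once $Q$ is large. Take $y=\lfloor sn^2\rfloor$. The integers $x\in[Qy^3,Q(y+1)^3)$ lie within $O(n^4)$ of each other, and their values of $\alpha$ become dense in $[0,1]$. Choose $x$ and $x'$ with $\alpha$ near a maximum and a minimum of $H$ respectively.
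\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our argument gives no rate of convergence, because the approximation of $V$ in Section~\ref{sec:gaussian} is only qualitative. It also describes $f$ only indirectly, as the density of a limit of Brownian iterated integrals. In particular, Theorem~\ref{thm:main} gives an asymptotic equivalent for a point probability only where $f$ is positive.

\begin{question}
Is $f$ positive everywhere? In particular, is $\PP[c_2(K_n)=0]$ of order exactly $n^{-2}$?
\end{question}

\begin{question}
Which non-additive integer-valued invariants obey a local limit theorem?
\end{question}

Theorem~\ref{thm:main} turns the second question into a problem about counting integer solutions of polynomial equations. The example $c_2v_3$, where $v_3$ is the additive invariant of order three, already involves the divisor function.

\subsection{Computing a mean}
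As a check on Proposition~\ref{prop:expansion}, consider $c_2$ in model (P). Its weight system is $1$ on the diagram $\{(1,3),(2,4)\}$ and $0$ on the other two. The letters are independent, so the main contribution to $\EE\,c_2(K_n)$ comes from $i_1=i_2<i_3=i_4$, where $\kappa=\frac14$. Two independent pairs of heights interlace with probability $\frac13$, so $\EE V(a_1,a_2)^2=\frac13$. Hence $\EE\,c_2(K_n)\sim\binom n2\cdot\frac14\cdot\frac13\sim n^2/24$, which agrees with \cite{EHLN16}.

\begin{thebibliography}{EHLN18}

\bibitem[A+15]{A15} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh, and F. Yhee. Knot projections with a single multi-crossing. \emph{J. Knot Theory Ramifications} 24 (2015), 1550011.

\bibitem[BN01]{BN01} D. Bar-Natan. Bracelets and the Goussarov filtration of the space of knots. arXiv:math/0111267.

\bibitem[BK25]{BK25} S. Barthel and Y. Kotorii. Linking number of grid models. arXiv:2506.02369.

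\bibitem[Ber18]{B18} R. Berkowitz. A local limit theorem for cliques in $G(n,p)$. arXiv:1811.03527.

\bibitem[BSS19]{BSS19} R. Berkowitz, A. Sah, and M. Sawhney. Number of arithmetic progressions in dense random subsets of $\ZZ/n\ZZ$. arXiv:1907.11807.

\bibitem[BFH09]{BFH09} E. Breuillard, P. Friz, and M. Huesmann. From random walks to rough paths. \emph{Proc. Amer. Math. Soc.} 137 (2009), 3487--3496.

\bibitem[CDM12]{CDM12} S. Chmutov, S. Duzhin, and J. Mostovoy. \emph{Introduction to Vassiliev Knot Invariants}. Cambridge University Press, 2012.

\bibitem[DH21]{DH21} P. Diaconis and R. Hough. Random walk on unipotent matrix groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 587--625.

\bibitem[EZ17]{E17} C. Even-Zohar. Models of random knots. \emph{J. Appl. Comput. Topol.} 1 (2017), 263--296.

\bibitem[EHLN16]{EHLN16} C. Even-Zohar, J. Hass, N. Linial, and T. Nowik. Invariants of random knots and links. \emph{Discrete Comput. Geom.} 56 (2016), 274--314.

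\bibitem[EHLN18]{EHLN18} C. Even-Zohar, J. Hass, N. Linial, and T. Nowik. The distribution of knots in the Petaluma model. \emph{Algebr. Geom. Topol.} 18 (2018), 3647--3667.

\bibitem[FV10]{FV10} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[Gou94]{G94} M. Goussarov. On $n$-equivalence of knots and invariants of finite degree. In \emph{Topology of Manifolds and Varieties}, Adv. Soviet Math. 18, 173--192. Amer. Math. Soc., 1994.

\bibitem[Gou98]{G98} M. Goussarov. Interdependent modifications of links and invariants of finite degree. \emph{Topology} 37 (1998), 595--602.

\bibitem[Hab00]{H00} K. Habiro. Claspers and finite type invariants of links. \emph{Geom. Topol.} 4 (2000), 1--83.

\bibitem[Mil00]{M00} K. C. Millett. Monte Carlo explorations of polygonal knot spaces. In \emph{Knots in Hellas '98}. World Scientific, 2000.

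\bibitem[SS20]{SS20} A. Sah and M. Sawhney. Local limit theorems for subgraph counts. arXiv:2006.11369.

\bibitem[Tur91]{T91} V. Turaev. Skein quantization of Poisson algebras of loops on surfaces. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 24 (1991), 635--704.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:detour}}\label{app:detour}

We use an induction by crossing changes, in the spirit of \cite{G98,BN01}. A \emph{bracelet of type $(r,j)$} is a closed oriented curve in $\RR^3$ on which $r$ disjoint arcs each have two versions $\beta_i^0,\beta_i^1$ with the same endpoints. We require each of the $2^r$ resulting curves $K_s$ to be a singular knot with the same $j$ double points, none of which lies on these arcs. After a small perturbation, the two versions of an arc meet only at their endpoints. The cycles $c_i=\beta_i^1-\beta_i^0$ are pairwise disjoint. Put
\[\partial=\sum_s(-1)^{r-|s|}v(K_s).\]

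\begin{lemma}\label{lem:bracelet}
If $r+2j>2m$, then $\partial=0$. If $r+2j=2m$, then
\[\partial=\sum_{\mathcal M}W(D_{\mathcal M})\prod_{\{p,q\}\in\mathcal M}\lk(c_p,c_q).\]
Here $\mathcal M$ runs over the perfect matchings of the $r$ arcs, and $D_{\mathcal M}$ consists of the chords of $\mathcal M$ together with the $j$ chords of the double points.
\end{lemma}

\begin{proof}
We induct on $r$. The case $r=0$ is the definition of order and of $W$. Let $r\ge1$ and $r+2j\ge2m$.

Move $\beta_1^1$ to $\beta_1^0$ by a generic homotopy with fixed endpoints. At the end of the homotopy, $\partial$ and all the numbers $\lk(c_1,c_q)$ are zero. Crossings of $\beta_1^1$ with $\beta_1^0$ have no effect, since no $K_s$ contains both arcs. So these quantities change only at finitely many crossings of the following two kinds.

First, $\beta_1^1$ may cross itself or the part common to all the $K_s$. No linking number changes. The sum $\partial$ changes, up to sign, by the corresponding sum for a bracelet of type $(r-1,j+1)$, obtained by fixing $s_1=1$. As $(r-1)+2(j+1)>2m$, this change is zero by induction.

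Second, $\beta_1^1$ may cross $\beta_q^\epsilon$ for some $q\ne1$. Fixing $s_1=1$ and $s_q=\epsilon$ at the moment of crossing gives a bracelet of type $(r-2,j+1)$, with alternating sum $\partial'$. If the crossing turns from negative to positive, then $\partial$ increases by $(-1)^{1-\epsilon}\partial'$ and $\lk(c_1,c_q)$ increases by $(-1)^{1-\epsilon}$. In the opposite direction both signs are reversed.

If $r+2j>2m$, then $\partial'=0$ by induction, and hence $\partial=0$. If $r+2j=2m$, the induction hypothesis shows that $\partial'$ is a value $\partial_q$ which depends only on $q$. It is given by the stated formula for the remaining $r-2$ arcs, with an extra chord joining arcs $1$ and $q$. Adding up all the changes gives $\partial=\sum_{q\ne1}\lk(c_1,c_q)\,\partial_q$, which is the claimed sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
Choose disjoint intervals of levels $J_1<\dots<J_r$ in $(0,1)$. Lift both versions of the $i$th subwalk within $\Gamma\times J_i$, with common endpoints, and lift the rest of the walk at the levels in between. The knots $K(\gamma(s))$ then form a bracelet of type $(r,0)$. Its $i$th cycle is homologous in $\Gamma\times J_i$ to $c_i$ at a single level. So for $p<q$, the $p$th and $q$th cycles have linking number $V(c_p,c_q)$. Now apply Lemma~\ref{lem:bracelet}.
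\end{proof}

\end{document}
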